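# On the classification of Lorentzian Kac–Moody algebras of the rank three: the anisotropic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin classified reflective automorphic products and Lorentzian Kac–Moody algebras for the paramodular groups, and proposed to treat the other hyperbolic lattices of rank three. We do this for holomorphic forms and all anisotropic lattices of Nikulin's main series. Exactly 16 of these lattices admit a reflective automorphic form vanishing at a cusp, and we find all such forms for the discriminant kernel. They give exactly 14 Lorentzian Kac–Moody algebras, all with compact Weyl chamber. The proof rests on a criterion valid in every rank at least three: reflective forms correspond to the null vectors of a positive semi-definite matrix made of volumes of mirrors and of their intersections.

## 0. Introduction

We consider Lorentzian Kac–Moody algebras with root lattice $S^*$, where $S$ is an even lattice of signature $(2,1)$ and determinant $-2N$, with $N$ square-free. Up to an embedding of index two, these are Nikulin's *main* lattices [N2]. Every hyperbolic lattice of rank three has its automorphism group inside that of a main lattice.

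If $S$ represents zero, the symmetry group is paramodular, and the classification is due to Gritsenko and Nikulin [GN1], [GN2]. This covers only 23 of the 122 elliptically reflective main lattices. The extension to the others is proposed in [GN2, Sect. 3]. For them there is no one-dimensional cusp, so Jacobi forms are not available.

Later work gives finiteness for reflective forms with simple zeros ([Ma], [LW]) and classifications in singular weight ([Sc], [SWW]). Some individual anisotropic examples are known. Gritsenko and Nikulin use quasi pull-backs for Weyl groups of 2-reflections [GN3], and the weights 5, 5, 15 in the first line of our Table 1 are those of the odd generators of Kitayama's ring [Ki]. What is new here is the complete list, for arbitrary multiplicities of zeros (Theorems 1.1 and 2.1).

We replace Jacobi forms by the Hodge index theorem (Theorem 3.1). For each lattice this reduces the problem to a small linear system, which we write in closed form (Theorem 4.1). The relation between the weight and the volume of the divisor is known [Br], and the computation of volumes by Eisenstein series is due to Siegel and Kudla [Ku].

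## 1. General definitions and the classification of algebras

Let $N$ be square-free and let $D>1$ be a divisor of $N$ with an even number of prime factors. Put $\varepsilon_p=-1$ for $p\mid D$ and $\varepsilon_p=1$ for all other primes. There is a unique even lattice $S=S_{D,N}$ of signature $(2,1)$ and determinant $-2N$ which is anisotropic exactly at the primes dividing $D$. We put
$$L=L_{D,N}=U\oplus S,\qquad q(x)=x^2/2,$$
where $U$ is the hyperbolic plane.

The group $O^+(L)$ acts on the domain $\Omega=S\otimes\mathbb R+iV^+$ of type IV, where $V^+$ is a half of the light cone. Its subgroup acting trivially on $L^*/L$ is denoted by $\widehat O^+(L)$. Since $L$ is a maximal even lattice and $S$ is alone in its genus, $O^+(L)$ has a single cusp. This cusp is a point.

A *root* is a primitive $r\in L$ with $q(r)>0$ and $(r,L)\subset q(r)\mathbb Z$. Its *mirror* is $r^\perp\subset\Omega$. A non-constant meromorphic automorphic form, with a finite character or multiplier system, is *reflective* if its divisor is a sum of mirrors. We consider forms up to a constant factor.

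As in [GN2, Sects. 1 and 6], a *Lorentzian Kac–Moody algebra* is given by a holomorphic reflective form with simple zeros and with an expansion
$$\Phi(z)=\sum_{w\in W}\epsilon(w)\Big(e^{-2\pi i(w\rho,z)}-\sum_{\mu\in S^*\cap\,\mathbb R_{>0}\mathcal M}m(\mu)\,e^{-2\pi i(w(\rho+\mu),z)}\Big),\qquad m(\mu)\in\mathbb Z. \tag{1.1}$$
Here $W\ne1$ is a reflection subgroup of $O^+(S)$, $\epsilon$ is a quadratic character, $\mathcal M$ is the fundamental chamber and $\rho$ is the Weyl vector. These data define a generalized Kac–Moody superalgebra with denominator function $\Phi$, see [GN1].

**Theorem 1.1.** *Exactly 14 automorphic forms for the groups $\widehat O^+(L_{D,N})$, $D>1$, define Lorentzian Kac–Moody algebras. They belong to*
$$(D,N)=(6,6)\ (\text{seven}),\ (10,10)\ (\text{two}),\ (15,15),\ (22,22),\ (6,30),\ (10,30)\ (\text{two}).$$
*They are listed in Sect. 8.*

## 2. Reflective automorphic forms

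Let $\delta=1$ if $\varepsilon_p=1$. Otherwise let $\delta$ be a non-square $p$-adic unit, equal to 5 for $p=2$. Then
$$L\otimes\mathbb Z_p=E\oplus\mathbb Z_p\,g,\qquad q(g)=N\delta, \tag{2.1}$$
where $E$ is even unimodular of rank 4 and determinant $\delta$. In particular $L^*/L$ is cyclic of order $2N$.

By (2.1), the number $a'=q(r)$ divides $N$ for every root $r$. We always write $a=N/a'$, and likewise $b=N/b'$. The *discriminant* of the root is $\Delta=4a$ if $(r,L)=a'\mathbb Z$, and $\Delta=a$ if $(r,L)=2a'\mathbb Z$. Roots with $\Delta=4a$ exist if and only if
$$\left(\tfrac ap\right)=\varepsilon_p\quad\text{for all odd }p\mid a'. \tag{2.2}$$
Roots with $\Delta=a$ exist if and only if, in addition, $a\equiv1 \pmod 4$ for odd $N$, and $a\equiv\delta\pmod 8$ for even $N$ (with $\delta$ taken at $p=2$). Since $D>1$, we have $a>1$.

The lattice $r^\perp$ has signature $(2,2)$, and its discriminant group has at most two generators. By [N1, Theorem 1.14.2] it is alone in its genus, and all automorphisms of its discriminant form lift. It represents $q=-1$ locally, hence globally, and the reflection in such a vector exchanges the two components of the domain. So the $\widehat O^+(L)$-orbit of $r$ is determined by $\Delta$ and by the image in $L^*/L$ of the corresponding primitive vector of $L^*$. Mirrors with the same $\Delta$ form one $O^+(L)$-orbit, which we call a *class*.

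**Main Theorem 2.1.** *Let $D>1$. Some subgroup of finite index in $O^+(L_{D,N})$ has a holomorphic reflective form vanishing at a cusp if and only if $(D,N)$ is one of the 16 pairs*
$$\begin{gathered}(6,6)_3,\ (10,10)_3,\ (14,14)_1,\ (15,15)_3,\ (21,21)_1,\ (22,22)_2,\ (26,26)_1,\ (35,35)_1,\\ (6,30)_3,\ (10,30)_3,\ (15,30)_3,\ (6,42)_3,\ (14,42)_3,\ (21,42)_3,\ (22,66)_1,\ (35,70)_1.\end{gathered}$$
*The subscript is the rank of the group generated by the meromorphic reflective forms for $\widehat O^+(L_{D,N})$. The divisors and weights of all these forms are given in Table 1 of Sect. 7.*

## 3. A criterion for a sum of mirrors to be automorphic

In this section $L$ is any lattice of signature $(n,2)$ with $n\ge3$. If $n=3$, we assume that $L$ contains no isotropic plane. Let $\Gamma\subset O^+(L)$ have finite index, and let $Z_1,\dots,Z_c$ be the $\Gamma$-orbits of mirrors.

Choose a neat $\Gamma_0\subset\Gamma$ of finite index and put $X=\Gamma_0\backslash\Omega$. Let $\lambda$ denote the line bundle of forms of weight one, and also its invariant Chern form. If $F$ is a mirror or an intersection of two mirrors, with stabilizer $\Gamma_F\subset\Gamma_0$, put
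$$d(F)=\int_{\Gamma_F\backslash F}\lambda^{\dim F}\Big/\int_X\lambda^n .$$
Define
$$d_i=\sum_{H}d(H),\qquad d_{ij}=\sum_{(H,H')}d(H\cap H').$$
The first sum is over the $\Gamma_0$-orbits of mirrors $H\in Z_i$. The second is over the $\Gamma_0$-orbits of ordered pairs of distinct intersecting mirrors $H\in Z_i$, $H'\in Z_j$. These numbers do not depend on $\Gamma_0$.

**Theorem 3.1.** *The symmetric matrix $Q_{ij}=\delta_{ij}d_i+d_id_j-d_{ij}$ is positive semi-definite. The divisor $\sum m_iZ_i$ is the divisor of a meromorphic automorphic form for $\Gamma$ if and only if $Qm=0$. The form is then unique, and its weight is $k=\sum d_im_i$.*

*Proof.* Embed the Baily–Borel compactification of $X$ by a power of $\lambda$. Its boundary has dimension at most $n-3$. Hence $n-2$ general hyperplanes cut out a smooth projective surface $Y\subset X$. We scale the intersection form on $Y$ so that $\lambda^2=1$.

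By [Mu], the integrals above compute degrees in the Baily–Borel compactification. The normal bundle of a mirror is $\lambda^{-1}$. So the pull-back of $Z_j$ to a mirror $H\in Z_i$ is $-\delta_{ij}\lambda$ plus the divisors $H\cap H'$ with $H'\in Z_j$, $H'\neq H$. On $Y$ this gives
$$\lambda\cdot Z_i=d_i,\qquad Z_i\cdot Z_j=d_{ij}-\delta_{ij}d_i,\qquad (Z_i-d_i\lambda)\cdot(Z_j-d_j\lambda)=-Q_{ij}.$$
The classes $Z_i-d_i\lambda$ are orthogonal to $\lambda$. By the Hodge index theorem $Q\ge0$, and $Qm=0$ if and only if the class $\xi=\sum m_iZ_i-k\lambda$, with $k=\sum d_im_i$, vanishes in $H^2(Y,\mathbb Q)$. This proves necessity and the formula for the weight.

Conversely, let $Qm=0$. The Lefschetz theorem for smooth quasi-projective varieties [GM, II.1.2] says that $H^2(X,\mathbb Q)\to H^2(Y,\mathbb Q)$ is injective. So $\xi=0$ in $H^2(X,\mathbb Q)$. On a smooth compactification $\overline X$, an extension of $\xi$ is therefore cohomologous to a rational combination of boundary divisors.

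By Kazhdan's property (T) we have $H^1(X,\mathbb Q)=0$, and so $\operatorname{Pic}^0(\overline X)=0$. Hence a multiple $t\xi$ is trivial in $\operatorname{Pic}X$. This gives a form of weight $tk$ with divisor $t\sum m_iZ_i$. It has a $t$-th root $\Phi$ because $\Omega$ is simply connected. By the Koecher principle $\Phi$ is unique, and it is automorphic for $\Gamma$. ∎

## 4. Volumes of mirrors and of their intersections

We return to $L=L_{D,N}$ and take $\Gamma=O^+(L)$. Let $\omega(n)$ be the number of *odd* primes dividing $n$. Let $\chi_a$ be the character of $\mathbb Q(\sqrt a)$ and $f$ the discriminant of this field. Put
$$V=\prod_{p\mid N}(p^2+\varepsilon_p),\qquad \ell(a)=\frac{f^{3/2}L(2,\chi_a)}{2\pi^2}=\frac15\sum_{x^2<f,\ x\equiv f\,(2)}\sigma_1\Big(\frac{f-x^2}4\Big).$$

*The vector $v$.* For a class $\Delta$ put $v=2^{\omega(a')}\kappa\,\ell(a)$. Here $\kappa=1$ if $a\not\equiv1\pmod4$. If $a\equiv1\pmod 4$ and $\chi=\chi_a(2)$, then $\kappa$ is as follows.

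| | $\Delta=a$ | $\Delta=4a$ |
|---|---|---|
| $N$ odd | $1$ | $8-2\chi$ |
| $N$ even | $2$ | $(2+\varepsilon_2)(4-\chi)$ |

*The matrix $R^\perp$.* Take two classes, with invariants $a$ and $b$. Put $R^\perp=0$ if $a'$ and $b'$ have a common odd prime factor. Otherwise let $p$ run over the odd primes dividing $N$ but not $a'b'$, and put
$$\sigma_p=\varepsilon_p\Big(\frac{-a'b'}p\Big),\qquad\sigma=\prod\sigma_p,\qquad R^\perp=c\cdot2^{\omega(a'b')}\prod(p+\sigma_p).$$
The factor $c$ is symmetric in the two classes and is given by these rules.

- Let $N$ be odd. If both discriminants are even, then $c=3$ for $a\equiv b\pmod4$ and $c=4$ otherwise. If one is odd, $c=1$. If both are odd, $c=0$.
- Let $N$, $a$ and $b$ be even. Then $c=8+\sigma$.
- Let $N$ and $b$ be even and $a$ odd. If $a\equiv3\pmod4$, then $c=4+\sigma$. If $a\equiv1\pmod4$, then $c=3$ for $\Delta=4a$ and $c=2$ for $\Delta=a$.
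- Let $N$ be even and $a,b$ odd. Then $c=2+\sigma$ if both discriminants are even, and $c=0$ otherwise.

*The matrix $R$.* Put $T=\prod_{p\mid N,\,p\ne3}\big(p+\varepsilon_p(\frac{-3}p)\big)$, where $(\frac{-3}2)=-1$. The symmetric matrix $R$ is obtained from $R^\perp$ by the following additions. Entries are labelled by discriminants, and an off-diagonal addition is made on both sides.

- ($A_2$) To $R(4N,4N)$ add $2T\big(3+(\frac N3)\big)$ if $3\nmid N$, and $2T\big(9+\varepsilon_3(\frac{N/3}3)\big)$ if $3\mid N$.
- ($B_2$) If $N$ is even, add $2R^\perp(2N,2N)$ to $R(4N,2N)$.
- ($G_2$) If the class $4N/3$ exists, add $4T$ to $R(4N,4N/3)$ and to $R(4N/3,4N/3)$.

**Theorem 4.1.** *We have $d_i=60v_i/V$ and $d_{ij}=60R_{ij}/V$. Thus a reflective form of weight $k$ with multiplicities $m_i$ exists if and only if*
$$kV=60\sum_iv_im_i,\qquad (k+m_i)\,v_i=\sum_jR_{ij}m_j\quad\text{for all }i. \tag{4.1}$$

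*Proof.* By the Siegel–Weil formula, the relative volumes of special cycles of codimension one and two are, up to sign, Fourier coefficients of Eisenstein series of weight $5/2$ and genus one and two [Ku, Theorem 4.1]. Weil's convergence condition holds because the Witt index is one. The coefficients are products of local densities $\alpha_p$.

Each mirror comes from two roots, so
$$d_i=\frac{240}{\pi^2}\,\frac{a'^{\,3/2}}{\sqrt N}\prod_p\frac{\alpha_p}{1-p^{-4}}. \tag{4.2}$$
Similarly, the pairs of roots $(r,s)$ with Gram matrix $G$ contribute to $d_{ij}$ the amount
$$\frac{60\det G}{N}\prod_p\frac{\alpha_p}{1-p^{-4}}. \tag{4.3}$$
Here $\alpha_p$ is the $p$-adic density of the equation $q(r)=a'$, or of the three equations fixing $q(r)$, $q(s)$ and $(r,s)$, with the vectors restricted to the given classes.

Put $u=1-\varepsilon_pp^{-2}$. In $E$ a unit has density $u$. A unimodular binary form with discriminant character $\psi$ has density $u(1+\varepsilon_p\psi/p)$.

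*Odd $p$.* If $p\mid a'$, a root has the form $px+zg$ with $x\in E$ and $z$ a unit. Counting modulo $p$ gives the following densities.

| | $p\nmid N$ | $p\mid N$, $p\nmid a'b'$ | $p\mid a'$, $p\nmid b'$ |
|---|---|---|---|
| root $r$ | $1+\chi_a(p)p^{-2}$ | $u$ | $2p^{-3}$ |
| orthogonal pair $(r,s)$ | $1-p^{-4}$ | $u(1+\sigma_p/p)$ | $2up^{-2}$ |

If $p$ divides both $a'$ and $b'$, then $(r,s)\not\equiv0\pmod{p^2}$, so there are no orthogonal pairs.

*The prime 2.* For a quadratic form $w$ on a lattice $K$, the density of $n$ in $U\oplus K$ is
$$\tfrac12\sum_{i\ge0}\operatorname{Prob}\big(w\equiv n \bmod 2^i\big). \tag{4.4}$$

Let $N$ be odd. Roots with $\Delta=4a$ have density $15/16$ and complement $U\oplus\langle -a'x^2+Nz^2\rangle$. By (4.4), the density of $b'$ in this complement is $\frac14(3+[a\not\equiv b]+[b\equiv1])$. The brackets are indicator functions of congruences modulo 4.

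Roots with $\Delta=a$ have density $(4+\chi)/32$ and an even unimodular complement of type $\chi$. So orthogonal pairs with such an $r$ have density $2\cdot\frac{4+\chi}{32}(1-\frac\chi4)=\frac{15}{64}$, and then $s$ has even discriminant. By symmetry, the term $[b\equiv1]$ above counts the roots $s$ of odd discriminant. In all cases $\alpha_2=\frac{15}{64}c$ for orthogonal pairs.

Let $N$ be even. Roots with odd $a'$ have density $u$. If $a'$ is even, then $r=2x+zg$ with $z$ odd. The density is $\frac12\operatorname{Prob}(q(x)\equiv j\bmod4)$, where $j=(a'-N\delta)/4$.

The number $j$ is odd exactly when $a\equiv3\pmod4$, and then the probability is $u/4$. For even $j$, the vectors $x\notin2E$ give $u(1+\varepsilon_2/2)/4$. The vectors $x\in2E$ give $1/16$ when $4\mid j$, and they form the class $\Delta=a$.

For orthogonal pairs, the product formula for Hilbert symbols and (2.2) give $\sigma=\varepsilon_2(a,b)_2$. So $\sigma=1$ exactly when $S\otimes\mathbb Q_2$ represents $\langle a',b'\rangle$. If $b'$ is odd, then $s^\perp=U\oplus\langle-\delta b'x^2+N\delta z^2\rangle$, and the binary summand represents $a'$ exactly when $\sigma=1$. There are three cases.

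1. Both $a'$ and $b'$ are odd. Then (4.4) gives $\alpha_2=\frac u2\big(1+\frac12+\frac14+\frac12[\sigma=1]\big)=uc/8$.
2. Only $a'$ is even. Then $\alpha_2=u\operatorname{Prob}(x_1x_2-\delta b'x^2\equiv j\bmod4)$. The product $x_1x_2$ takes the residues $0,1,2,3$ with probabilities $\frac48,\frac18,\frac28,\frac18$. The class $\Delta=a$ is the case where $x_1,x_2,x$ are all even. We get $\alpha_2=uc/16$.
3. Both are even. Write $r=2x+zg$ and $s=2y+z'g$. Then $(x,y)$ is odd, so $x,y\notin 2E$ and they span a unimodular binary form with $\psi=(a,b)_2$. We get $\alpha_2=\frac u{16}(1+\frac\sigma2)=uc/32$.

Inserting these values into (4.2) and (4.3) gives $v$ and $R^\perp$.

*Non-orthogonal pairs.* Such a pair generates a root system $A_2$, $B_2$ or $G_2$. Since $L^*/L$ is cyclic and $q(r)\mid N$, the values of $q$ on it are $(1,1)$ or $(3,3)$ for $A_2$, $(1,2)$ for $B_2$, and $(1,3)$ for $G_2$. In the case $(3,3)$, one of $(r\pm s)/3$ lies in $L$, so the pair lies in a $G_2$. Likewise every orthogonal pair with values $(2,2)$ lies in a $B_2$.

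For $(1,1)$ there are two Gram matrices, both of determinant 3. At $p\ne3$ they are unimodular. At $p=3$, write the form as $\langle1,3\rangle$ and count as above. This gives $\alpha_3=(1-3^{-4})(1+\frac13(\frac N3))$ if $3\nmid N$. If $3\mid N$, it gives $\alpha_3=\frac u9\big(8+(1+\varepsilon_3(\frac{N/3}3))\big)$, and the inner bracket counts the pairs lying in a $G_2$. This proves ($A_2$).

A system $G_2$ has six ordered pairs of non-orthogonal mirrors of each kind: short–short, long–long and short–long. A system $B_2$ has four short–long pairs and two ordered long–long pairs. This proves ($G_2$) and ($B_2$). ∎

As a check of the normalization, put formally $D=1$ and $\ell(1)=1/12$. For $N=1,2,3$ the numbers $d_i$ become $(5,30)$, $(2,9,12)$ and $(1,6,12)$. These are the weights found in [GN2].

## 5. The proof of Main Theorem 2.1 and reflective hyperbolic lattices

The lattice $S$ is *elliptically reflective* if its reflection group $W(S)$ has finite index in $O(S)$. The principle behind the next lemma is due to Gritsenko and Nikulin [GN2] and Looijenga [Lo].

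**Lemma 5.1.** *If a subgroup of finite index in $O^+(L)$ has a holomorphic reflective form vanishing at a cusp, then $S$ is elliptically reflective.*

*Proof.* Multiplying the translates of the form, we get such a form $\Phi$ for $O^+(L)$. Let $h(y)$ be the mean of $\log|\Phi(x+iy)|$ over $x$. This function is convex on $V^+$ and $O^+(S)$-invariant, and $h(ty)\to-\infty$ as $t\to\infty$.

If a root is not orthogonal to the isotropic vector of the cusp, its mirror lies in the region $-y^2\le2N$. The other mirrors lie over walls of $W(S)$. So $\Phi$ has no zeros when $y$ is in the interior of a chamber $\mathcal M_0$ of $W(S)$ and $-y^2>2N$.

On this convex set, $h(y)=2\pi(\rho,y)+\text{const}$ with $\rho\ne0$. The vector $\rho$ records the winding numbers of $\Phi$, so it is rational. By convexity $(\rho,y)\le0$ on all of $V^+$, hence $\rho^2\le0$. Since $S$ is anisotropic, $\rho^2<0$. The symmetry group of $\mathcal M_0$ fixes $\rho$, so it is finite. ∎

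For odd $N$ our lattice $S$ is main in the sense of [N2]. For even $N$ it is the even sublattice of a main lattice of determinant $N/2$ with the same automorphism group.

**Theorem 5.2** (Nikulin [N2, Theorem 2.3.2.1], confirmed in [A]). *There are exactly 122 elliptically reflective main lattices, and 99 of them are anisotropic.*

In our notation these 99 lattices are the 16 pairs of Table 1 and the 83 pairs of Table 2. We identified them by the Gauss–Bonnet formula, as follows.

The quotient of the hyperbolic plane by $O^+(S)$ has area $\frac\pi6\prod_{p\mid N}\frac{p+\varepsilon_p}2$. Its corners are the orbits of rank two root systems in $S$. These orbits are determined locally, because $S$ is alone in its genus. By the local descriptions in Sect. 4, corners come from the unordered pairs $\{a,b\}$ which satisfy (2.2) and have $\gcd(a',b')\mid 2$ and all $\sigma_p=1$.

- For even $N$ each pair gives one corner, except that $\{N,N\}$ and $\{N/2,N/2\}$ give the same corner, of angle $\pi/4$.
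- For odd $N$ each pair gives two corners, except that $\{N,N\}$ gives one.
- One corner of the pair $\{N,N/3\}$ has angle $\pi/6$. The remaining angles above are right.
- There is one further corner, of angle $\pi/3$, if $\varepsilon_p=(\frac{-3}p)$ for all $p\mid N$.

The lattice is elliptically reflective exactly when the sum of the exterior angles exceeds the area. This holds for the 99 pairs of the two tables, so by Theorem 5.2 there are no others. Together with $D=1$ they have 39 values of $D$, in agreement with the 39 commensurability classes in [A].

It remains to consider (4.1) for these 99 lattices.

*The lattices of Table 1.* Solving (4.1) gives the table. For example, for $(10,10)$ we have $\Delta=40,20,8,5$, $V=72$ and
$$v=\big(14,\,2,\,2,\,\tfrac45\big),\qquad R=\begin{pmatrix}172&26&18&12\\26&4&6&0\\18&6&0&4\\12&0&4&0\end{pmatrix}.$$
The five equations reduce to $m_5=2m_{40}-m_{20}+2m_8$ and $k=13m_{40}+m_{20}+3m_8$. Every line of Table 1 has a solution with all $m_i>0$. Since $S$ has roots, the corresponding form vanishes at the cusp.

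Passing to $\widehat O^+(L)$ gives no new forms. By Sect. 2, a class in Table 1 splits into several $\widehat O^+(L)$-orbits only for $\Delta=5$ in $(6,30)$, and for $\Delta=8$ in $(15,30)$ and $(6,42)$. In each case the mirrors of that class are pairwise disjoint. The equation of Theorem 3.1 for such a mirror therefore expresses its multiplicity through $k$ and the multiplicities of the other classes. So the divisor is $O^+(L)$-invariant.

*The lattices of Table 2.* Let $p$ be the largest prime factor of $N$; here $p\ge7$. Call a class *large* if $p\mid\Delta$, and *small* otherwise. Then $R_{ij}=0$ for any two small classes.

Table 2 gives numbers $y_j$ for the large classes. With $j$ running over the large classes and $i$ over the small ones, put
$$k_y=\frac{\sum_jv_jy_j+\sum_{i,j}R_{ij}y_j}{V/60+\sum_iv_i},\qquad y_i=\frac1{v_i}\sum_jR_{ij}y_j-k_y .$$
Then $k_y$ is the sum of $d_ly_l$ over all classes, and $(Qy)_i=0$ for small $i$. Substitution of the tabulated numbers gives
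$$(k_y+y_j)\,v_j>(Ry)_j\qquad\text{for every large }j, \tag{5.1}$$
that is, $(Qy)_j>0$. For the larger discriminants, a few Euler factors of $L(2,\chi_a)$ give enough accuracy for (5.1).

Now let $Qm=0$ with all $m_l\ge0$. Then $m\cdot Qy=0$, so $m$ vanishes on the large classes. For a small class, (4.1) now reads $k+m_i=0$. Since $k\ge0$, we get $m=0$.

For example, for $(38,38)$ we have $\Delta=152,76,8$, $V=1080$ and
$$v=(82,38,2),\qquad R=\begin{pmatrix}396&174&18\\174&60&10\\18&10&0\end{pmatrix}.$$
The numbers $(3,2)$ give $k_y=19.8$ and $y_8=17.2$. The inequalities (5.1) are $1869.6>1845.6$ and $828.4>814$.

We treat $(14,70)$ separately. There (4.1) gives $m_{140}=-2m_{56}$ and $m_{40}=-2m_{280}-m_{56}$. So a non-negative solution vanishes on the large classes $280,140,56$, and again $m=0$. This proves Main Theorem 2.1. ∎

## 6. The proof of Theorem 1.1

A denominator function is reflective, has simple zeros and vanishes at the cusp. So it occurs in Table 1 with all $m_i\in\{0,1\}$. There are 14 such non-zero vectors, those of Table 3. We must show that the corresponding forms $\Phi$ have an expansion (1.1).

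*Product expansion.* Consider $O(L^*/L)$-invariant principal parts supported on the roots. By [B2], the obstructions to extending them to weakly holomorphic forms of weight $-1/2$ are the invariant cusp forms of weight $5/2$ for the dual Weil representation. For
$$(6,6),\ (10,10),\ (15,15),\ (22,22),\ (6,30),\ (10,30)$$
the dimension formula [B3, Sect. 7] gives the dimensions $0,1,1,1,2,1$.

These are exactly the codimensions of the solution spaces in Table 1. Hence the divisors of Borcherds products [B1] span these spaces over $\mathbb Q$. The input forms have rational coefficients with bounded denominators [Mc]. So
$$\Phi(z)=e^{-2\pi i(\rho,z)}\prod_{\alpha>0}\big(1-e^{-2\pi i(\alpha,z)}\big)^{\operatorname{mult}(\alpha)}$$
with rational exponents, and some power $\Phi^t$ has integral exponents.

*Integrality.* The weight is integral, and the character of $\Phi$ is trivial on a congruence subgroup of the spin group, by the congruence subgroup property [R]. Take $y\in S$ in the interior of the chamber. Then $\Phi(\tau y)$ is an elliptic modular form for a congruence subgroup, with rational coefficients and leading coefficient 1.

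Its denominators are bounded [Sh, Theorem 3.52], and its $t$-th power has integral coefficients. By Gauss's lemma its coefficients are integers. We can choose $y$ so as to separate any given exponent of $\Phi$ from all the others. Hence all Fourier coefficients of $\Phi$ are integers.

*The sum side.* In Table 3 we have $m_a=m_{4a}$ whenever both classes exist. So the factors with $\alpha^2>0$ are exactly $1-e^{-2\pi i(\alpha,z)}$ with $\alpha=r/q(r)$, where $r\in S$ runs over the positive roots on whose mirrors $\Phi$ vanishes. Let $W$ be generated by the reflections in these roots.

The zeros are simple, so $\Phi(wz)=\det(w)\Phi(z)$ for $w\in W$. The product then gives $(\rho,r)=-1$ for every simple root $r$. An exponent of $\Phi$ in the closed chamber lies on no wall, by anti-invariance. It belongs to $\rho+S^*$, so its product with each simple $r$ is an integer $\le-1$. Hence it equals $\rho+\mu$ with $\mu$ in the closed cone over $\mathcal M$. This is (1.1) with $\epsilon=\det$. ∎

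## 7. The list of all reflective forms

**Table 1.** The reflective forms on the 16 lattices. The parameters $x,y,z$ are arbitrary integers. A form is holomorphic when all its multiplicities are non-negative.

| $(D,N)$ | classes $\Delta$ | multiplicities | weight |
|---|---|---|---|
| (6,6) | 24, 12, 8 | $x,\ y,\ z$ | $15x+5y+5z$ |
| (10,10) | 40, 20, 8, 5 | $x,\ y,\ z,\ 2x-y+2z$ | $13x+y+3z$ |
| (14,14) | 56, 28 | $x,\ 2x$ | $15x$ |
| (15,15) | 60, 20, 12, 5 | $x,\ y,\ z,\ 6x-2y+3z$ | $9x+2y+2z$ |
| (21,21) | 84, 21, 12 | $x,\ 7x,\ 7x$ | $15x$ |
| (22,22) | 88, 44, 8 | $x,\ y,\ x+2y$ | $8x+3y$ |
| (26,26) | 104, 52, 13, 8 | $x,\ 3x,\ 5x,\ 13x$ | $15x$ |
| (35,35) | 140, 28, 20, 5 | $3x,\ 5x,\ 7x,\ 49x$ | $21x$ |
| (6,30) | 120, 60, 24, 20, 5 | $x,\ y,\ z,\ x+z,\ 7x-2y+3z$ | $8x+2y+2z$ |
| (10,30) | 120, 60, 40, 12 | $x,\ y,\ z,\ -2x+3y+2z$ | $5x+3y+3z$ |
| (15,30) | 120, 60, 20, 12, 8 | $x,\ y,\ z,\ 4x-y+2z,\ 3x+3y-z$ | $6x+2y+z$ |
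| (6,42) | 168, 84, 56, 21, 8 | $x,\ y,\ z,\ y+2z,\ 3x+3y+z$ | $6x+2y+3z$ |
| (14,42) | 168, 84, 28, 24, 21, 12 | $x,\ y,\ 3y-5x-z,\ z,\ 6x-3y+2z,\ 7y-7x-3z$ | $2x+3y$ |
| (21,42) | 168, 84, 56, 24, 12 | $x,\ y,\ z,\ 2x-y+z,\ -x+4y+3z$ | $4x+2y+2z$ |
| (22,66) | 264, 132, 88, 24 | $3x,\ 5x,\ 3x,\ 11x$ | $21x$ |
| (35,70) | 280, 140, 40, 28, 20 | $x,\ 8x,\ 7x,\ 20x,\ 28x$ | $18x$ |

**Table 2.** The other 83 elliptically reflective anisotropic lattices, with the numbers $y_j$ for (5.1).

The pair $(14,70)$ was treated in Sect. 5. For the following 26 pairs all $y_j$ equal 1:

(6,78), (39,78), (6,102), (10,110), (57,114), (6,186), (10,190), (39,195), (10,210), (210,210), (6,222), (6,282), (15,285), (10,310), (390,390), (10,410), (6,438), (6,546), (6,570), (6,582), (690,690), (6,714), (1230,1230), (1290,1290), (1302,1302), (210,2730).

For the remaining 56 pairs the large classes are ordered by decreasing $\Delta$. Each digit is one $y_j$, except where commas are used.

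| $(D,N)$ | $y$ | $(D,N)$ | $y$ | $(D,N)$ | $y$ |
|---|---|---|---|---|---|
| (33,33) | 112 | (22,154) | 12223 | (6,510) | 1112 |
| (38,38) | 32 | (15,165) | 1212 | (510,510) | 11113 |
| (46,46) | 12 | (34,170) | 1122 | (546,546) | 1112 |
| (51,51) | 121 | (6,174) | 1113 | (570,570) | 111121 |
| (58,58) | 122 | (14,182) | 11136 | (714,714) | 11114 |
| (65,65) | 0212 | (6,210) | 122639 | (770,770) | 111213 |
| (6,66) | 113 | (14,210) | 4,13,3,25,29 | (798,798) | 1112 |
| (33,66) | 0013 | (15,210) | 11222 | (858,858) | 11112 |
| (10,70) | 023 | (21,210) | 111213 | (6,870) | 111134 |
| (26,78) | 1248 | (35,210) | 111225 | (870,870) | 1112 |
| (85,85) | 0111 | (6,330) | 121114 | (910,910) | 11146 |
| (34,102) | 112 | (10,330) | 121222 | (930,930) | 111213 |
| (51,102) | 1123 | (15,330) | 11124 | (966,966) | 111122 |
| (15,105) | 013 | (22,330) | 11112 | (1590,1590) | 111123 |
| (21,105) | 10114 | (330,330) | 22326 | (210,2310) | 11111354 |
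| (22,110) | 235 | (6,390) | 23233 | (330,2310) | 111112233 |
| (6,114) | 223 | (10,390) | 111146 | (462,2310) | 111112 |
| (10,130) | 1136 | (6,462) | 11123 | (546,2730) | 11111114 |
| (6,138) | 1222 | (462,462) | 112122 | | |

## 8. The list of all Lorentzian Kac–Moody algebras

Each chamber $\mathcal M$ is a compact polygon. It is obtained from the polygon of $W(S)$ described in Sect. 5 by reflecting in the sides on which $\Phi$ does not vanish.

We list the simple real roots in cyclic order. The symbol $a_n$ stands for a root $\alpha$ with $\alpha^2=2a/N$ whose side meets the next side at the angle $\pi/n$. An exponent means repetition. There are no odd real roots.

**Table 3.** The 14 algebras of Theorem 1.1.

| $(D,N)$ | classes of zeros | weight | chamber $\mathcal M$ |
|---|---|---|---|
| (6,6) | 8 | 5 | $(2_3)^4$ |
| (6,6) | 12 | 5 | $(3_2)^6$ |
| (6,6) | 12, 8 | 10 | $3_2\,2_3\,2_2\,3_2$ |
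| (6,6) | 24 | 15 | $(6_2\,6_3)^2$ |
| (6,6) | 24, 12 | 20 | $6_3\,6_4\,3_4$ |
| (6,6) | 24, 8 | 20 | $6_2\,6_6\,2_6$ |
| (6,6) | 24, 12, 8 | 25 | $6_4\,3_2\,2_6$ |
| (10,10) | 20, 8, 5 | 4 | $(5_2\,2_2)^3$ |
| (10,10) | 40, 20, 5 | 14 | $5_2\,10_3\,10_3\,10_2$ |
| (15,15) | 20, 12, 5 | 4 | $5_3\,5_2\,3_2\,5_2\,3_2$ |
| (22,22) | 88, 8 | 8 | $22_2\,22_3\,22_2\,2_2\,22_3$ |
| (6,30) | 60, 24, 20, 5 | 4 | $15_2\,15_2\,6_2\,5_2\,6_2$ |
| (10,30) | 120, 60, 12 | 8 | $30_3\,30_2\,15_2\,3_2\,15_2$ |
| (10,30) | 120, 40 | 8 | $(30_6\,10_6)^2$ |

Together with the 17 algebras of [GN2] for $t=1,2,3$, this gives 31 Lorentzian Kac–Moody algebras for the discriminant kernels of all even lattices $U\oplus S$ of signature $(3,2)$ and determinant $2N$ with $N$ square-free.

## 9. What remains open

The rank three classification is not finished. We have not listed the algebras for smaller subgroups of the 16 groups. We have not treated arithmetic groups which lie in no $O^+(L_{D,N})$, such as the quaternionic groups of the principal genus.

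We have also not classified meromorphic reflective forms outside Table 1. They do occur: for $(33,33)$ the multiplicities $5,3,-1$ on $\Delta=132,44,33$ solve (4.1) with $k=27$. In the anisotropic case Theorem 3.1 applies to all these questions without change.
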